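\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem*{lemmaA}{Lemma A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lie}{\mathcal{L}}

\title{\bf A short proof of the classification of five dimensional geometric Anosov flows with smooth distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}--{\it Y. Fang proved that a five dimensional Anosov flow with smooth splitting and a smooth invariant pseudo-Riemannian metric comes either from a symplectic automorphism of $\T^4$ or from a hyperbolic three-manifold. The core of his theorem is that the differential of the canonical $1$-form cannot have rank $2$. We give a short proof, in which two coframe computations and Stokes' formula replace the construction and elimination of homogeneous models.}

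\bigskip
\noindent
1. Introduction\\
2. Preliminaries\\
\indent 2.1. Invariant forms\\
\indent 2.2. Ranks $0$ and $4$\\
3. The case of rank $2$ and $d\lambda\wedge\omega\not\equiv0$\\
\indent 3.1. Preparations\\
\indent 3.2. Elimination\\
4. The case of rank $2$ and $d\lambda\wedge\omega\equiv0$\\
\indent 4.1. Preparations\\
\indent 4.2. Elimination\\
5. Appendix

\section{Introduction}

Manifolds are connected in this paper, and smooth means $C^\infty$. Consider a smooth flow $\phi_t$ on a closed manifold $M$, with nowhere vanishing generator $X$. It is {\it Anosov} when it preserves a splitting
$$TM=\R X\oplus E^+\oplus E^-$$
in which $D\phi_t$ contracts $E^-$, and $D\phi_{-t}$ contracts $E^+$, at a uniform exponential rate as $t\to+\infty$. It has {\it smooth distributions} when the bundles $E^\pm$ are smooth. Following {\bf[Fa2]}, we call it {\it geometric} when some smooth pseudo-Riemannian metric is invariant.

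The {\it canonical $1$-form} is the invariant form $\lambda$ with kernel $E^+\oplus E^-$ and $\lambda(X)=1$. It is smooth if the distributions are, and the {\it rank} of the flow is then the largest rank of $d\lambda$ at a point of $M$. For a closed smooth $1$-form $\xi$ with $1+\xi(X)>0$, the flow of $X/(1+\xi(X))$ is called a {\it canonical perturbation} of $\phi_t$.

Anosov flows with smooth distributions were classified by Ghys in dimension three {\bf[Gh]}, and by Benoist, Foulon and Labourie when $\lambda$ is a contact form {\bf[BFL2]}. Feres and Katok studied the geometric ones in dimension five {\bf[FK2]}. Their classification is due to Fang, who announced it in {\bf[Fa1]} and proved it as Theorem 2 of {\bf[Fa2]}. Our purpose is to give a simpler proof.

\begin{theorem}[Fang]\label{main}
Every geometric Anosov flow $\phi_t$ with smooth distributions on a closed five dimensional manifold satisfies one of the following, up to finite covers.

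(i) After multiplying time by a constant, $\phi_t$ is smoothly conjugate to the suspension of a symplectic hyperbolic automorphism of $\T^4$.

(ii) $\phi_t$ is smoothly conjugate to a canonical perturbation of the geodesic flow of a three-manifold of constant negative curvature.
\end{theorem}

As in {\bf[Fa2]}, ranks $4$ and $0$ are covered by the theorems of {\bf[BFL2]} and {\bf[BL2]}, which we state in Subsection 2.2. Apart from these two theorems we use only textbook facts. No lemma of {\bf[Fa2]} is assumed.

The problem is to exclude rank $2$. Fang first shows that the Oseledec splitting is smooth, that an adapted connection is complete, and that the universal cover is homogeneous. He then treats six cases, using the discreteness arguments of {\bf[BFL1]}, the action of $\pi_1(M)$ on a leaf space, and the structure theory of discrete subgroups of Lie groups. We need none of these steps. We work on finite covers of $M$ and distinguish two cases, in terms of the $2$-form $\omega$ defined by the metric.

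If $d\lambda\wedge\omega\not\equiv0$, Stokes' formula shows that the five $1$-forms in a pair of structure equations are everywhere independent. They satisfy the Maurer--Cartan equations of $\widetilde{SL(2,\R)}\ltimes\R^2$, a group without cocompact lattices. If $d\lambda\wedge\omega\equiv0$, Stokes' formula shows that a connection form which is positive on $X$ is closed, and this forces rank $0$.

Several ingredients come from earlier work. The distinction according to $d\lambda\wedge\omega$ and the two final contradictions occur in {\bf[Fa2]}, in some of its six cases. Averaging connection forms and integrating them by parts are devices of {\bf[BFL2]} and {\bf[Fa2]}. Section 3 is in the spirit of the construction of an $\mathfrak{sl}(2,\R)$-frame in {\bf[Gh]}, and its $2:1$ resonance is the one found in {\bf[FK2]}. Subsection 4.1 follows the method of Kanai {\bf[K]} and Feres--Katok {\bf[FK1]}. The integration in Subsection 4.2 adapts an idea of Benoist and Labourie {\bf[BL1]}, who rule out compact quotients by exhibiting a symplectic form as an exact curvature form. What is new here is the direct passage from the flow to the two contradictions.

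\section{Preliminaries}

\subsection{Invariant forms}

From now on $\phi_t$ is as in Theorem \ref{main}, $g$ is its invariant metric, and all tensors are smooth. The hypotheses and the rank are unchanged on a finite cover, so we pass to such covers without changing notation. Put $H=E^+\oplus E^-$. A form is {\it horizontal} if $i_X$ annihilates it. A $1$-form has {\it type $\pm$} if it vanishes on $\R X\oplus E^\mp$.

Invariant tensors are bounded. Letting $t\to\mp\infty$, we see that an invariant $1$-form vanishes on $E^\pm$, and that an invariant bilinear form vanishes on $E^\pm\times(\R X\oplus E^\pm)$. So an invariant $2$-form is horizontal, and amounts to a pairing of $E^+$ with $E^-$. Likewise $g$ puts $E^+$ and $E^-$ in duality, so both have dimension two.

Let $J$ be $0$ on $\R X$ and $\pm\mathrm{Id}$ on $E^\pm$. Then $\omega=g(J\cdot,\cdot)$ is an invariant $2$-form, non-degenerate on $H$. We orient $M$ by the invariant volume form $\nu=\lambda\wedge\omega\wedge\omega$.

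We recall from the general theory (see {\bf[KH]}) that $\R X\oplus E^\pm$ are integrable, and that a volume preserving Anosov system is topologically transitive with dense periodic points. In particular, invariant continuous functions are constant. Hence $d\lambda\wedge d\lambda$ and $d\lambda\wedge\omega$ are constant multiples of $\omega\wedge\omega$.

\begin{lemma}\label{closed}
The form $\omega$ is closed.
\end{lemma}

\begin{proof}
We have $i_Xd\omega=\Lie_X\omega=0$. In dimension four, the product with $\omega$ is an isomorphism $H^*\to\wedge^3H^*$. So $d\omega=\xi\wedge\omega$ for a unique horizontal $1$-form $\xi$. By uniqueness $\xi$ is invariant, hence zero.
\end{proof}

\begin{lemma}\label{stokes}
For any $1$-form $\xi$ and any closed horizontal $2$-form $\tau$,
$$\int_M\lambda\wedge d\xi\wedge\tau=\int_M\xi(X)\,\lambda\wedge d\lambda\wedge\tau.$$
\end{lemma}

\begin{proof}
By Stokes' formula for $\lambda\wedge\xi\wedge\tau$, the left side is $\int_M\xi\wedge d\lambda\wedge\tau$. The $5$-form $(\xi-\xi(X)\lambda)\wedge d\lambda\wedge\tau$ is horizontal, hence zero.
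\end{proof}

\begin{lemma}\label{factor}
Let $\sigma$ be a nowhere vanishing invariant $2$-form with $\sigma\wedge\sigma=0$. On a finite cover there are $1$-forms $\eta^\pm$ of type $\pm$ and a function $h>0$ such that
$$\sigma=\eta^+\wedge\eta^-,\qquad \Lie_X\eta^\pm=\pm h\,\eta^\pm.$$
\end{lemma}

\begin{proof}
The pairing $\sigma$ of $E^+$ with $E^-$ has rank one everywhere. So its local factors span two smooth invariant line bundles. On a cover of degree at most two, the bundle of type $+$ has a nowhere vanishing section $\eta$. Write $\phi_t^*\eta=f_t\eta$, where $f_t>0$. Since $E^+$ is uniformly expanded, $f_T>1$ for large $T$. Put $\eta^+=\int_0^T\phi_t^*\eta\,dt$. Then $\Lie_X\eta^+=(f_T-1)\eta=h\eta^+$ with $h>0$. Now $\sigma$ determines $\eta^-$, and $\Lie_X\sigma=0$ gives $\Lie_X\eta^-=-h\eta^-$.
\end{proof}

\subsection{Ranks 0 and 4}

These are the two classification results that we use.

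\medskip
\noindent{\bf Theorem} {\bf[BFL2]}. {\it If an Anosov flow on a closed manifold has smooth distributions and its canonical $1$-form is a contact form, then up to finite covers it is smoothly conjugate to a canonical perturbation of the geodesic flow of a compact locally symmetric space of negative curvature.}

\medskip
\noindent{\bf Theorem} {\bf[BL2]}. {\it If a topologically transitive Anosov diffeomorphism of a closed manifold has smooth distributions and preserves a smooth symplectic form, then it is smoothly conjugate to a hyperbolic automorphism of an infranilmanifold.}

\begin{lemma}\label{section}
If there is a closed $1$-form $\beta$ with $\beta(X)>0$, then $d\lambda\equiv0$ and conclusion (i) of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
As in {\bf[Ti]}, perturb and rescale $\beta$ so that its group of periods is $\Z$. It then defines a fibration $M\to\R/\Z$ with connected fibres transverse to $X$. Let $\Sigma$ be a fibre, $r$ its return time and $\psi$ its return map.

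The projection $T\Sigma\to H$ along $X$ carries $D_x\psi$ to $D_x\phi_{r(x)}$. So $\psi$ is Anosov with smooth distributions, and it preserves $d\lambda|_\Sigma$ and the symplectic form $\omega|_\Sigma$. In particular it is transitive, and {\bf[BL2]} applies. The nilpotent group involved is abelian. Otherwise, as its dimension is four, the last non-trivial term of its lower central series would be a line. This line would meet the lattice in an infinite cyclic group, giving an eigenvalue $\pm1$. After a finite cover we may thus assume that $\Sigma=\T^4$ and that $\psi$ is a hyperbolic matrix $L\in GL(4,\Z)$.

Every smooth $L$-invariant form $\tau$ has constant coefficients (compare {\bf[Fa3]} and the appendix of {\bf[GRH]}). Indeed, its Fourier coefficients satisfy $\tau_{Bn}=L^*\tau_n$, where $B$ is the transpose of $L$. So $|\tau_n|\le C^j|\tau_{B^jn}|$ for some $C$ and all $j\ge0$. An integer vector $n\ne0$ cannot lie in the contracting subspace of $B$, so $|B^jn|$ grows exponentially. The rapid decay of the coefficients then gives $\tau_n=0$.

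Thus $L$ preserves the constant symplectic form $\omega|_\Sigma$, and the exact form $d\lambda|_\Sigma$ is zero. As $d\lambda$ is horizontal and invariant, $d\lambda\equiv0$.

Finally, $\psi^*(\lambda|_\Sigma)=\lambda|_\Sigma+dr$. Since $L$ fixes no non-zero class in $H^1(\T^4,\R)$, we have $\lambda|_\Sigma=dv$ for some function $v$. So $r=v\circ\psi-v+T$ for a constant $T$, which is the mean of $r$ and is therefore positive. The map $(x,t)\mapsto\phi_{t-v(x)}(x)$ induces a smooth conjugacy between the suspension of $L$ with roof $T$ and $\phi_t$.
\end{proof}

In rank $0$, the lemma with $\beta=\lambda$ gives (i). In rank $4$, the form $d\lambda\wedge d\lambda$ is a non-zero constant multiple of $\omega\wedge\omega$, so $\lambda$ is a contact form. The locally symmetric space given by {\bf[BFL2]} has dimension three, hence constant curvature, and (ii) holds.

It remains to exclude rank $2$. In Sections 3 and 4 we assume that
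$$d\lambda\not\equiv0,\qquad d\lambda\wedge d\lambda=0,\qquad d\lambda\wedge\omega=k\,\omega\wedge\omega\quad(k\in\R),$$
and reach a contradiction, first for $k\ne0$ and then for $k=0$.

\section{The case of rank 2 and $d\lambda\wedge\omega\not\equiv0$}

\subsection{Preparations}

Suppose that $k\neq0$. The form $\sigma=\omega-\frac1{2k}d\lambda$ is closed and invariant, and
$$\sigma\wedge\sigma=0,\qquad\lambda\wedge d\lambda\wedge\sigma=k\nu.$$
So $\sigma$ and $d\lambda$ vanish nowhere. By Lemma \ref{factor} we can write $\sigma=\eta^+\wedge\eta^-$ and $d\lambda=\theta^+\wedge\theta^-$, and then $(\lambda,\theta^+,\theta^-,\eta^+,\eta^-)$ is a coframe. Let $h>0$ be the function attached to $\eta^\pm$. We have
$$\phi_t^*\eta^\pm=e^{\pm u_t}\eta^\pm,\qquad\text{where }u_t=\int_0^th\circ\phi_s\,ds.$$

\begin{lemma}\label{structure}
There are unique $1$-forms $\beta,\alpha^+,\alpha^-$, with $\alpha^\pm$ a pointwise multiple of $\theta^\pm$, such that
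\begin{equation}\label{first}
d\eta^\pm=\pm\beta\wedge\eta^\pm+\alpha^\pm\wedge\eta^\mp.
\end{equation}
They satisfy $\beta(X)=h$, $\ \phi_t^*\beta=\beta+du_t$ and $\phi_t^*\alpha^\pm=e^{\pm2u_t}\alpha^\pm$.
\end{lemma}

\begin{proof}
Expand $d\eta^+$ in the coframe. From $d\sigma=0$ we get $d\eta^+\wedge\sigma=0$, so every monomial contains $\eta^+$ or $\eta^-$. Since $\R X\oplus E^-$ is integrable, every monomial contains $\eta^+$ or $\theta^+$. The only possible monomial without $\eta^+$ is thus $\theta^+\wedge\eta^-$. Arguing in the same way for $\eta^-$, we obtain
$$d\eta^\pm=\pm\beta^\pm\wedge\eta^\pm+\alpha^\pm\wedge\eta^\mp,$$
where $\alpha^\pm$ is unique and $\beta^\pm$ is unique modulo $\eta^\pm$. Now $0=d\sigma=(\beta^+-\beta^-)\wedge\sigma$, so $\beta^+-\beta^-$ is a combination of $\eta^+$ and $\eta^-$. Hence exactly one choice has $\beta^+=\beta^-$.

Contracting \eqref{first} with $X$ gives $\beta(X)=h$. The pair $e^{\pm u_t}\eta^\pm$ satisfies \eqref{first} both with $(\phi_t^*\beta,\phi_t^*\alpha^\pm)$ and with $(\beta+du_t,e^{\pm2u_t}\alpha^\pm)$. By uniqueness these agree.
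\end{proof}

\subsection{Elimination}

The form $\alpha^+\wedge\alpha^-$ is invariant and proportional to $d\lambda$. So it equals $c\,d\lambda$ for a constant $c$. Put
$$K=d\beta-\alpha^+\wedge\alpha^-=d(\beta-c\lambda),\qquad K^\pm=d\alpha^\pm\mp2\beta\wedge\alpha^\pm.$$
The exterior derivative of \eqref{first} reads
\begin{equation}\label{bianchi}
\pm K\wedge\eta^\pm+K^\pm\wedge\eta^\mp=0.
\end{equation}

\begin{lemma}\label{coframe}
The forms $\beta,\alpha^+,\alpha^-,\eta^+,\eta^-$ are independent at every point.
\end{lemma}

\begin{proof}
Multiplying \eqref{bianchi} by $\eta^\mp$ gives $K\wedge\sigma=0$. By Lemma \ref{stokes},
$$0=\int_M\lambda\wedge K\wedge\sigma=k\int_M(h-c)\,\nu.$$
So $c>0$, and $\alpha^+\wedge\alpha^-\wedge\sigma=c\,d\lambda\wedge\sigma$ vanishes nowhere. The four forms $\alpha^\pm,\eta^\pm$ are horizontal, whereas $\beta(X)>0$.
\end{proof}

\begin{lemma}\label{flat}
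$K^+=K^-=K=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{structure},
$$i_XK^\pm=\Lie_X\alpha^\pm\mp2h\alpha^\pm=0,\qquad\phi_t^*K^\pm=e^{\pm2u_t}K^\pm.$$
Expand $K^\pm$ in the six products of two of the forms $\alpha^+,\alpha^-,\eta^+,\eta^-$. Under $\phi_t^*$ each product is multiplied by $e^{mu_t}$ with $m\in\{0,\pm1,\pm3\}$. The values $\pm2$ do not occur. So each coefficient $f$ satisfies $f\circ\phi_t=e^{ju_t}f$ for some $j\ne0$. But $f$ is bounded and $u_t\to\pm\infty$ as $t\to\pm\infty$. Hence $f=0$, and $K^\pm=0$.

Now \eqref{bianchi} gives $K\wedge\eta^\pm=0$, so $K=c'\sigma$. The function $c'$ is constant because $K$ is invariant. By Lemma \ref{stokes} with $\tau=d\lambda$,
$$c'k\int_M\nu=\int_M\lambda\wedge K\wedge d\lambda=\int_M(h-c)\,\lambda\wedge d\lambda\wedge d\lambda=0.$$
So $K=0$.
\end{proof}

Equation \eqref{first} and Lemma \ref{flat} say that
$$\Theta=-\begin{pmatrix}\beta&\alpha^+&\eta^+\\ \alpha^-&-\beta&\eta^-\\0&0&0\end{pmatrix}
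\qquad\text{satisfies}\qquad d\Theta+\Theta\wedge\Theta=0.$$
So the frame dual to the coframe of Lemma \ref{coframe} spans a Lie algebra of vector fields isomorphic to $\mathfrak{sl}(2,\R)\ltimes\R^2$. Since $M$ is compact, this algebra integrates to a locally free action of the simply connected group $G=\widetilde{SL(2,\R)}\ltimes\R^2$. The orbits are open, so there is only one. Thus $M=G/\Gamma$ with $\Gamma$ discrete and cocompact. This contradicts Lemma A of the appendix.

\section{The case of rank 2 and $d\lambda\wedge\omega\equiv0$}

\subsection{Preparations}

Suppose that $k=0$. We identify $H$ with $H^*$ by $g$, and call the sections of $(H^*)^{\otimes n}$ tensors of order $n$ on $H$.

\begin{lemma}\label{odd}
Every invariant tensor of order three on $H$ is zero.
\end{lemma}

\begin{proof}
Define an invariant endomorphism $A$ of $E^+$ by $d\lambda(u,v)=\omega(Au,v)$ for $u\in E^+$ and $v\in E^-$. For every real $s$,
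$$\det(A-s)\,\omega\wedge\omega=(d\lambda-s\omega)\wedge(d\lambda-s\omega)=s^2\,\omega\wedge\omega.$$
So $A$ is nilpotent. The set $U$ where $A\ne0$ is open, invariant and non-empty, hence dense.

Let $p\in U$ have period $T>0$. On $E^+_p$ the map $D\phi_T$ commutes with the non-zero nilpotent map $A_p$. It therefore has a single eigenvalue $\mu$, and $|\mu|>1$. By duality its only eigenvalue on $E^-_p$ is $\mu^{-1}$. Its eigenvalues on $(H_p^*)^{\otimes3}$ are then $\mu^{\pm1}$ and $\mu^{\pm3}$, none of which is $1$. So the tensor vanishes at $p$, and such points are dense.
\end{proof}

Let $D$ be the Levi-Civita connection of $g$, and $P$ the projection onto $H$ along $X$. Define an invariant connection on the bundle $H$ by
$$\nabla_YZ=\lambda(Y)[X,Z]+P(D_{PY}Z).$$
It acts on horizontal forms, and $\nabla_X=\Lie_X$.

\begin{lemma}\label{parallel}
The tensors $J$, $\omega$ and $d\lambda$ on $H$ are parallel. Every horizontal $1$-form $\xi$ satisfies
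$$d\xi(Y,Z)=(\nabla_Y\xi)(Z)-(\nabla_Z\xi)(Y)\qquad(Y,Z\in TM).$$
\end{lemma}

\begin{proof}
The derivative along $X$ of an invariant tensor of order two is zero. Its derivative along $H$ is an invariant tensor of order three, which is zero by Lemma \ref{odd}. In the formula, the difference of the two sides is linear over functions in $\xi$, and vanishes when $Y$ or $Z$ is $X$. So it too is an invariant tensor of order three on $H$.
\end{proof}

\subsection{Elimination}

Being parallel, $d\lambda$ vanishes nowhere. By Lemma \ref{factor}, $d\lambda=\theta^+\wedge\theta^-$ with $\Lie_X\theta^\pm=\pm h\theta^\pm$ and $h>0$.

On a finite cover which orients $E^+$, complete $\theta^+$ to a frame $(\theta^+,\eta^+)$ of the forms of type $+$. Then $\omega=\theta^+\wedge\eta^-+\eta^+\wedge\zeta$ for a frame $(\eta^-,\zeta)$ of the forms of type $-$. Since $d\lambda\wedge\omega=0$, the form $\zeta$ is a nowhere vanishing multiple of $\theta^-$. After rescaling $\eta^+$, we have
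$$\omega=\theta^+\wedge\eta^-+\eta^+\wedge\theta^-,\qquad\omega\wedge\omega=-2\,d\lambda\wedge\eta^+\wedge\eta^-.$$

\begin{lemma}\label{beta}
There is a closed $1$-form $\beta$ with $\beta(X)>0$.
\end{lemma}

\begin{proof}
Since $J$ is parallel, $\nabla$ preserves types. So $\nabla d\lambda=0$ gives a $1$-form $\beta$ with $\nabla\theta^\pm=\pm\beta\otimes\theta^\pm$, and $\beta(X)=h>0$. The equation $\nabla_Y\omega=0$ becomes
$$\theta^+\wedge\big(\nabla_Y\eta^-+\beta(Y)\eta^-\big)+\big(\nabla_Y\eta^+-\beta(Y)\eta^+\big)\wedge\theta^-=0.$$
Hence $\nabla\eta^\pm=\pm(\beta\otimes\eta^\pm+\gamma\otimes\theta^\pm)$ for a $1$-form $\gamma$ on $M$. By Lemma \ref{parallel},
$$d\theta^\pm=\pm\beta\wedge\theta^\pm,\qquad d\eta^\pm=\pm(\beta\wedge\eta^\pm+\gamma\wedge\theta^\pm).$$
Taking exterior derivatives, we get
$$d\beta\wedge\theta^\pm=0,\qquad d\gamma\wedge\theta^\pm=-d\beta\wedge\eta^\pm.$$
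The first pair of equations gives $d\beta=c\,d\lambda$ for a function $c$. Thus $d\beta$ is closed and horizontal, hence invariant, and $c$ is constant. The second pair gives
$$d\gamma\wedge\omega=d\gamma\wedge\theta^+\wedge\eta^--d\gamma\wedge\theta^-\wedge\eta^+
=-2\,d\beta\wedge\eta^+\wedge\eta^-=c\,\omega\wedge\omega.$$
By Lemma \ref{stokes},
$$c\int_M\nu=\int_M\lambda\wedge d\gamma\wedge\omega=\int_M\gamma(X)\,\lambda\wedge d\lambda\wedge\omega=0.$$
So $c=0$ and $\beta$ is closed.
\end{proof}

Lemma \ref{section} now gives $d\lambda\equiv0$, a contradiction. Rank $2$ is therefore impossible, and Theorem \ref{main} is proved.

\section{Appendix}

The fact used at the end of Section 3 is known. In {\bf[Fa2]} it is deduced from a structure theorem for lattices in {\bf[Ra]}. Here is an elementary proof.

\begin{lemmaA}
Let $S=\widetilde{SL(2,\R)}$ act on $\R^2$ through the covering map $\rho:S\to SL(2,\R)$. No discrete subgroup of $G=S\ltimes\R^2$ is cocompact.
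\end{lemmaA}

\begin{proof}
Suppose that $\Gamma$ is discrete and cocompact, and let $\Delta$ be its projection to $S$. By compactness of $G/\Gamma$, some neighbourhood $W$ of the identity in $G$ contains no conjugate of a non-trivial element of $\Gamma$. Choose a neighbourhood $V$ of $1$ in $S$ on which $\rho$ is injective, with $V\times\{0\}\subset W$.

If $(s,v)\in\Gamma$ is non-trivial and $s\in V$, then $\rho(s)$ is unipotent and different from the identity. Indeed, if $1$ were not an eigenvalue of $\rho(s)$, a translation would conjugate $(s,v)$ to $(s,0)\in W$. If $\rho(s)$ were the identity, then $s=1$, and $S$ would conjugate $(1,v)$ to arbitrarily short translations.

Such elements exist with $s$ arbitrarily close to $1$. For if $V'$ is any open neighbourhood of $1$ in $S$, then $V'\times\R^2$ has infinite Haar measure, so it does not inject into $G/\Gamma$. We thus get a sequence $s_n\to1$ in $\Delta\setminus\{1\}$.

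Take a neighbourhood $V_0$ of $1$ with $V_0V_0\subset V$. Two non-trivial unipotent matrices with different fixed lines can be written in a suitable basis as $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$, so their product has trace $2+ab\ne2$. Hence all the $\rho(s)$ with $s\in\Delta\cap V_0$ and $s\ne1$ have the same fixed line $\ell$. For $\delta\in\Delta$ and large $n$, both $s_n$ and $\delta s_n\delta^{-1}$ lie in $V_0$. Therefore $\rho(\delta)\ell=\ell$.

So $(s,v)\Gamma\mapsto\rho(s)\ell$ is a well defined equivariant map from $G/\Gamma$ to the projective line. It sends the invariant probability measure of $G/\Gamma$ to an $SL(2,\R)$-invariant one. No such measure exists, since it would be concentrated at the fixed point of each unipotent one-parameter subgroup.
\end{proof}

\section*{References}

{\small\parindent=0pt\parskip=4pt

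{\bf[BFL1]} Y. Benoist, P. Foulon and F. Labourie, Flots d'Anosov \`a distributions de Liapounov diff\'erentiables. I, {\it Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 53 (1990) 395--412.

{\bf[BFL2]} Y. Benoist, P. Foulon and F. Labourie, Flots d'Anosov \`a distributions stable et instable diff\'erentiables, {\it J. Amer. Math. Soc.} 5 (1992) 33--74.

{\bf[BL1]} Y. Benoist and F. Labourie, Sur les espaces homog\`enes mod\`eles de vari\'et\'es compactes, {\it Publ. Math. I.H.\'E.S.} 76 (1992) 99--109.

{\bf[BL2]} Y. Benoist and F. Labourie, Sur les diff\'eomorphismes d'Anosov affines \`a feuilletages stable et instable diff\'erentiables, {\it Invent. Math.} 111 (1993) 285--308.

{\bf[Fa1]} Y. Fang, Geometric Anosov flows of dimension 5, {\it C. R. Acad. Sci. Paris, Ser. I} 336 (2003) 419--422.

{\bf[Fa2]} Y. Fang, Geometric Anosov flows of dimension five with smooth distributions, arXiv:math/0503189 (2005).

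{\bf[Fa3]} Y. Fang, A remark about hyperbolic infranilautomorphisms, {\it C. R. Acad. Sci. Paris, Ser. I} 336 (2003) 769--772.

{\bf[FK1]} R. Feres and A. Katok, Invariant tensor fields of dynamical systems with pinched Lyapunov exponents and rigidity of geodesic flows, {\it Ergod. Th. Dynam. Sys.} 9 (1989) 427--432.

{\bf[FK2]} R. Feres and A. Katok, Anosov flows with smooth foliations and rigidity of geodesic flows on three-dimensional manifolds of negative curvature, {\it Ergod. Th. Dynam. Sys.} 10 (1990) 657--670.

{\bf[Gh]} \'E. Ghys, Flots d'Anosov dont les feuilletages stables sont diff\'erentiables, {\it Ann. Sci. \'Ec. Norm. Sup. (4)} 20 (1987) 251--270.

{\bf[GRH]} A. Gogolev and F. Rodriguez Hertz, Symplecto-rigidity and bootstrap for Anosov symplectomorphisms and contact Anosov flows, arXiv:2609.10769 (2026).

{\bf[K]} M. Kanai, Geodesic flows of negatively curved manifolds with smooth stable and unstable foliations, {\it Ergod. Th. Dynam. Sys.} 8 (1988) 215--239.

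{\bf[KH]} A. Katok and B. Hasselblatt, {\it Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

{\bf[Ra]} M. S. Raghunathan, {\it Discrete subgroups of Lie groups}, Springer, 1972.

{\bf[Ti]} D. Tischler, On fibering certain foliated manifolds over $S^1$, {\it Topology} 9 (1970) 153--154.

}

\end{document}
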